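\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmintr}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\def\co{\colon\thinspace}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MM}{\mathcal M}
\newcommand{\UU}{\mathcal U}
\newcommand{\ra}{\rightarrow}

\DeclareMathOperator{\cp}{Cap}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Lines instead of fittings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short, self-contained proof that a symplectically
  aspherical filling of the unit cotangent bundle of an
  odd-dimensional sphere is diffeomorphic to the unit co-disc bundle.
  The filling is capped with a projective quadric, so that lines
  cannot bubble, and its homology is read off from one product rule.
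\end{abstract}

\subjclass[2010]{57R17; 32Q65, 53D35, 57R80}

\maketitle


\section{Introduction\label{sec:intro}}

A (strong) {\bf symplectic filling} of a closed co-oriented contact
manifold $(M,\xi)$ is a compact, connected symplectic manifold
$(W,\omega)$ with convex boundary $(M,\xi)$.
Blowing up changes the topology of $W$ and leaves the boundary alone,
so $(M,\xi)$ can determine $W$ only under a further hypothesis.
The customary one is that $(W,\omega)$ be
{\bf symplectically aspherical},
i.e.\ that every $2$-sphere in $W$ have zero area.

The model for uniqueness results in higher dimensions is the
Eliashberg--Floer--McDuff theorem on the standard contact sphere
\cite[Theorem 1.5]{mcd91}.
Barth--Geiges--Zehmisch \cite{bgz19} extended it to the subcritical
setting. Unit cotangent bundles of tori are treated in
\cite{bgm22,gkz23}, and those of real projective spaces by
Zhou \cite{zhou26}.
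For spheres of dimension $2d+1$, Kwon--Zehmisch \cite{kz19} proved
uniqueness among so-called fittings.
The unrestricted statement is due to
Bimmermann--Stratmann--Zehmisch \cite{bsz25},
and Kwon--Oba \cite{ko26} gave a shorter argument for it.
Both papers rely on topological reductions from \cite{kz19}.
Both build their cap from a Lagrangian sphere in
$\C^{d+1}\times\C P^d$, and then have to exclude bubbling.
In each of them there is a step of that exclusion which we could not
verify, see Section \ref{subsec:comparison}.
The purpose of this note is to give a proof in which
the problem does not arise.

Let $n=2d+1$ with $d\geq1$.
Write $W_{\!\mathrm{st}}=DT^*S^n$ for the unit co-disc bundle of the
round sphere, and $(M,\xi)$ for its boundary $ST^*S^n$ with the
canonical contact structure.

\begin{thmintr}
\label{thm:main}
If $(W,\omega)$ is a symplectically aspherical filling of $(M,\xi)$,
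then $W$ is diffeomorphic to $W_{\!\mathrm{st}}$.
\end{thmintr}

We cap $W$ with the complement of the real sphere in a projective
quadric. The result is a closed manifold in which lines have the least
possible area, so they form a closed moduli space.
A single line is counted, and the rest is algebraic topology.
No maximum principle, plurisubharmonic function or analysis of
bubble trees is needed, and no result on fillings is quoted.

Several ingredients have predecessors.
The $h$-cobordism in Section \ref{subsec:hcob} is that of
\cite[Proposition 2.1]{kz19}.
The degree method goes back to \cite{mcd91}.
Ghiggini--Niederkr\"uger-Eid \cite{gn22} apply it to the universal
family of lines in a closed capped manifold.
Simple connectivity of $W$ appears already in an earlier arXiv version
of \cite{ko26}. As we recall it, that version also works with lines in
the capped quadric, and we claim no novelty for
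Sections \ref{subsec:moduli}--\ref{subsec:pione}.
The map $\beta$ of Section \ref{subsec:product} is the classical
Abel--Jacobi map. Lemma \ref{lem:partner} is modelled on a computation
of Beauville--Donagi \cite{bd85} for cubic fourfolds, and the product
rule is an elementary relative of the divisor relations of
Lee--Pandharipande \cite{lp04}.
What we add is the observation that this rule determines
the homology of the filling.


\section{From the hyperplane class to diffeomorphism type
\label{sec:topology}}

Fix a symplectically aspherical filling $(W,\omega)$ of $(M,\xi)$.
Since $n$ is odd, the sphere bundle $M\ra S^n$ has a section.
Denote its image by $S$, and a fibre by $F$.
The manifold $M$ is simply connected.
By the Gysin sequence, its homology is free on the classes of
a point, $F$, $S$ and $M$.


\subsection{An $h$-cobordism criterion\label{subsec:hcob}}

\begin{prop}
\label{prop:hcob}
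If $W$ is simply connected and $S\subset W$ induces an isomorphism
in integral homology, then $W$ is diffeomorphic to
$W_{\!\mathrm{st}}$.
\end{prop}

\begin{proof}
The normal bundle of $S$ in $M$ is the orthogonal complement of the
section in $T^*S^n$. Adding the collar direction shows that its normal
bundle in $W$ is $T^*S^n$.
Push $S$ into $\Int(W)$ and take a closed tubular neighbourhood
$U\cong W_{\!\mathrm{st}}$.
The cobordism $V=W\setminus\Int(U)$ has simply connected ends,
and is simply connected because $S$ has codimension $n\geq3$.
By excision $H_*(V,\partial U)=H_*(W,U)=0$.
As $\dim V\geq6$, the $h$-cobordism theorem \cite[Theorem 9.1]{mil65}
says that $V$ is a product. Hence $W\cong U$.
\end{proof}


\subsection{The quadric cap\label{subsec:cap}}

Let $B$ be the symmetric bilinear form on $\C^{n+2}$ with
$B(z,z)=z_0^2+\cdots+z_n^2-z_{n+1}^2$, and consider the smooth quadrics
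\[
Q:=\big\{B(z,z)=0\big\}\subset\C P^{n+1}
\,,\qquad
\Sigma:=Q\cap\{z_{n+1}=0\}
\,.
\]
Give $Q$ the Fubini--Study form for which lines have area $1$.
We use the following classical facts.
The quadric $Q$ is homogeneous and has no homology in odd degrees,
with any coefficients. Its first Chern class takes the value $n$
on lines. The group $H_2\Sigma$ is generated by the lines in $\Sigma$.
These form two classes for $n=3$, where $\Sigma=\C P^1\times\C P^1$,
and one class otherwise.

The real points of $Q$ form a Lagrangian $n$-sphere disjoint from
$\Sigma$. Choose a Weinstein neighbourhood $D_{\delta}T^*S^n$ that
still misses $\Sigma$, and let $\cp\subset Q$ be the complement of its
interior. After rescaling $\omega$ and attaching a piece of the
symplectisation to $W$, we can glue to get a closed, connected
symplectic manifold
\[
(Z,\Omega):=W\cup_M\cp
\,.
\]

\emph{Every $2$-sphere in $Z$ has integral area.}
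Indeed, make the sphere transverse to $M$, cut it along the resulting
circles, and close up the pieces with discs in the simply connected
manifold $M$. This writes its class as a sum of spheres in $W$,
which have area zero, and spheres in $\cp\subset Q$,
which have integral area.

Let $L\subset\Sigma$ be a line. Denote by
\[
h\in H^2Z\,,\qquad \ell\in H^{2n-2}Z\,,\qquad p\in H^{2n}Z
\]
the Poincar\'e duals of $\Sigma$, of $L$ and of a point.
Then $h\ell=p$, and the {\bf hyperplane class} $h$ vanishes on $W$.
For a field $\F$ define the graded vector space
\[
K_{\F}:=\bigoplus_{k<2n}\big\{x\in H^k(Z;\F)\;\big|\;hx=0\big\}
\,.
\]


\subsection{Reduction to the hyperplane class\label{subsec:reduction}}

\begin{prop}
\label{prop:homology}
If $\dim K_{\F}\leq1$ for all fields $\F$ and $K_{\Q}=0$,
then $S\subset W$ induces an isomorphism in integral homology.
\end{prop}

\begin{proof}
Consider the map $i\co\tilde H_*(W;\F)\ra H_*(Z;\F)$.
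Its image is Poincar\'e dual to a subspace of $K_{\F}$,
because $h|_W=0$.
By the Mayer--Vietoris sequence of $Z$, its kernel comes from classes
in $\tilde H_*(M;\F)$ that vanish in $\cp$.
The class $[F]$ is not of this kind: it vanishes in
$D_{\delta}T^*S^n$, and $H_n(Q;\F)=0$, so the Mayer--Vietoris sequence
of $Q$ shows that it survives in $\cp$.
The class $[M]$ is zero in $W$.
Therefore $\ker i\subset\F[S]$, and the hypothesis gives
\[
\dim\tilde H_*(W;\F)\leq2
\quad\text{for all $\F$}
\,,\qquad
\tilde H_*(W;\Q)=\Q[S]
\,.
\]

The cycles $F$ and $S$ have intersection number $\pm1$ in
$M=\partial W$, so over no field can both of them bound in $W$.
Over $\Q$ the fibre bounds, hence $\tilde H_*(W;\Q)$ has dimension one.
If $H_*(W;\Z)$ had $q$-torsion for a prime $q$, universal coefficients
would give $\dim\tilde H_*(W;\F_q)\geq3$.
Thus $\tilde H_*(W;\Z)\cong\Z$, concentrated in degree $n$.
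Now $F$ bounds over every field. So $[S]$ is non-zero modulo
every prime, which makes it a generator.
\end{proof}

It remains to show that $W$ is simply connected and to bound $K_{\F}$.


\section{The space of lines\label{sec:lines}}


\subsection{Moduli space\label{subsec:moduli}}

Let $J$ be an $\Omega$-tame almost complex structure on $Z$ that agrees
with the complex structure of $Q$ on $\cp$.
The {\bf moduli space} $\MM$ consists of all unparametrised
$J$-holomorphic spheres that are homologous in $Z$ to some line in
$\Sigma$. They have area $1$, Chern number $n$,
and intersection number $1$ with $\Sigma$.

By Section \ref{subsec:cap}, no non-constant holomorphic sphere has
area less than $1$. Hence all spheres in $\MM$ are simple,
and $\MM$ is compact by Gromov's theorem \cite[Theorem 5.3.1]{ms12}.
For a generic choice of $J$ on $\Int(W)$, every simple sphere that
meets $\Int(W)$ is regular \cite[Remark 3.2.3]{ms12}.
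The remaining spheres in $\MM$ are lines in $Q$.
By homogeneity, $TQ$ splits along them into line bundles of
non-negative degree, so they are regular too \cite[Lemma 3.3.1]{ms12}.
Consequently $\MM$ is a closed oriented manifold of dimension
$2n+2n-6$, see \cite[Theorem 3.1.6]{ms12}.
Near a line in $\Sigma$, it is the space of lines in $Q$
with its complex orientation.

Adding one marked point gives a $\C P^1$-bundle $\pi\co\UU\ra\MM$
and an evaluation map $\ev\co\UU\ra Z$.
The fibre product $\UU_2:=\UU\times_{\MM}\UU$ carries two evaluation
maps $\ev_1,\ev_2\co\UU_2\ra Z$.


\subsection{Counting one line\label{subsec:count}}

\begin{lem}
\label{lem:count}
For every line $L\subset\Sigma$, with dual class $\ell$, we have
$\int_{\UU_2}\ev_1^*p\cdot\ev_2^*\ell=1$.
\end{lem}

\begin{proof}
Choose $a\in\Sigma$ such that the linear form $B(a,\,.\,)$ does not
vanish identically on $L$. Then $a\notin L$, and the form has a single,
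simple zero $b\in L$.
The integral is the intersection number of $(\ev_1,\ev_2)$ with
$\{a\}\times L$.

A sphere in $\MM$ through $a$ and $L$ meets $\Sigma$ in two distinct
points. By positivity of intersections it lies in $\Sigma$,
so it is a line. Two distinct points of $Q$ span a line in $Q$ if and
only if they are $B$-orthogonal.
So there is exactly one such sphere, the line through $a$ and $b$.
Near this solution, $(\ev_1,\ev_2)$ identifies $\UU_2$ with the complex
hypersurface $\{B=0\}\subset Q\times Q$.
As the zero $b$ is simple, this hypersurface meets $\{a\}\times L$
transversely and positively.
\end{proof}


\subsection{Fundamental group\label{subsec:pione}}

\begin{prop}
\label{prop:pione}
The filling $W$ is simply connected.
\end{prop}

\begin{proof}
Isotope $L$ to a sphere $L'\subset Z$ transverse to $\ev$,
and put $E:=\ev_2^{-1}(L')$.
This is a closed oriented $2n$-manifold, and $\ev_1\co E\ra Z$ has
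degree $1$ by Lemma \ref{lem:count}.
Moreover, $E$ is a $\C P^1$-bundle over $\ev^{-1}(L')$ with a section
given by the diagonal of $\UU_2$.
Every loop in $E$ is homotopic into this section,
which $\ev_1$ maps into the sphere $L'$.
So $\ev_1|_E$ lifts to the universal cover of $Z$.
Since the degree is $1$, that cover has only one sheet.
By van Kampen's theorem, $\pi_1W*\pi_1\!\cp=\pi_1Z$ is trivial,
and so is $\pi_1W$.
\end{proof}


\subsection{A product rule\label{subsec:product}}

Take cohomology with coefficients in a field $\F$.
The class $\ev^*h$ generates the second cohomology of each fibre of
$\pi$. By the Leray--Hirsch theorem there are unique linear maps
$\alpha,\beta\co H^*Z\ra H^*\MM$, of degrees $0$ and $-2$, with
\[
\ev^*x=\pi^*\alpha(x)+\pi^*\beta(x)\cdot\ev^*h
\,.
\]
Thus $\beta(x)$ is the fibre integral of $\ev^*x$,
and Lemma \ref{lem:count} reads
\begin{equation}
\label{eq:count}
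\int_{\MM}\beta(p)\beta(\ell)=1
\,.
\end{equation}
Expanding only the second factor of $\ev^*x\cdot\ev^*y$ gives
\[
\ev^*(xy)=\ev^*x\cdot\pi^*\alpha(y)+\ev^*(hx)\cdot\pi^*\beta(y)
\,.
\]
Comparing the coefficients of $\ev^*h$, we obtain the
{\bf product rule}
\begin{equation}
\label{eq:rule}
\beta(xy)=\beta(x)\alpha(y)+\beta(hx)\beta(y)
\,.
\end{equation}
The last term drops out whenever $hx=0$.
Note that $\beta(p)$ and $\beta(\ell)$ have even degree,
and hence are central.

\begin{lem}
\label{lem:partner}
For every homogeneous $x\neq0$ in $K_{\F}$ there is a homogeneous
class $y$ of positive degree such that
\[
xy=p
\qquad\text{and}\qquad
\int_{\MM}\beta(p)\beta(x)\beta(y)=-1
\,.
\]
\end{lem}

\begin{proof}
Poincar\'e duality provides $y$ of degree $2n-\deg x>0$ with $xy=p$.
If $\deg y=2$, subtract a multiple of $h$ so that $y$ vanishes on $L$.
This does not change $xy$.
Then $y|_L=0$ in every case, so $\ell y=0$.
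Rule \eqref{eq:rule} for the pairs $(x,y)$ and $(\ell,y)$ says
\[
\beta(p)=\beta(x)\alpha(y)
\qquad\text{and}\qquad
\beta(p)\beta(y)=-\beta(\ell)\alpha(y)
\,.
\]
Hence
$\beta(p)\beta(x)\beta(y)=-\beta(\ell)\beta(x)\alpha(y)
=-\beta(\ell)\beta(p)$, and \eqref{eq:count} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:hcob}, \ref{prop:homology} and
\ref{prop:pione}, it suffices to show that $\dim K_{\F}\leq1$
for all fields $\F$ and that $K_{\Q}=0$.

Suppose that $x,x'\in K_{\F}$ are homogeneous and linearly independent,
with $\deg x'\leq\deg x$.
By Poincar\'e duality there is a homogeneous $y'$ with $x'y'=p$ and
$xy'=0$. (If the degrees differ, the second equation is automatic.)
Using \eqref{eq:rule} twice, we find
\[
\beta(x)\beta(p)
=\beta(x)\beta(x')\alpha(y')
=\pm\beta(x')\beta(x)\alpha(y')
=\pm\beta(x')\beta(xy')
=0
\,.
\]
This contradicts Lemma \ref{lem:partner}. So $\dim K_{\F}\leq1$.

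Now suppose that $K_{\Q}$ is spanned by a homogeneous $x\neq0$.
We have $\int_Zx^2=0$, because the middle degree $n$ is odd,
and $xp=0$, because $\deg x>0$.
So $x$ is orthogonal to $K_{\Q}\oplus\Q p$, the kernel of
multiplication by $h$.
This multiplication is self-adjoint for the Poincar\'e pairing.
Therefore $x=hu$ for some homogeneous class $u$.
Take $y$ as in Lemma \ref{lem:partner}.
Rule \eqref{eq:rule} for the pairs $(p,y)$ and $(u,y)$ says
\[
\beta(p)\alpha(y)=0
\qquad\text{and}\qquad
\beta(uy)=\beta(u)\alpha(y)+\beta(x)\beta(y)
\,,
\]
so that
\[
\int_{\MM}\beta(p)\beta(uy)=\int_{\MM}\beta(p)\beta(x)\beta(y)=-1
\,.
\]
On the other hand, $h\,uy=p=h\ell$ shows that $uy-\ell$ lies in
$K_{\Q}$, i.e.\ that it is a multiple of $hu$.
Both $\ell$ and $hu$ are dual to cycles in $\Sigma$.
Hence $uy$ is dual to a class from $H_2(\Sigma;\Q)$.
So $uy=\sum t_j\ell_j$, where $t_j\in\Q$ and the $\ell_j$ are dual to
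lines in $\Sigma$. Multiplying by $h$ gives $\sum t_j=1$.
Since \eqref{eq:count} holds for each $\ell_j$, we get
\[
\int_{\MM}\beta(p)\beta(uy)=\sum t_j=1
\,.
\]
This contradiction proves $K_{\Q}=0$.
\end{proof}


\subsection{Comparison with the earlier caps\label{subsec:comparison}}

We explain the reservation made in the introduction.
It concerns the arXiv versions of the two papers, which are the ones we
have seen, and nothing above depends on it.
Both start from the Lagrangian sphere
$\{(z,[\bar z])\;|\;|z|=1\}$ in $\C^{d+1}\times\C P^d$.
Let $C_1$ be the line class of the compactified factor,
and $C_2$ that of $\C P^d$.
The bubble to be excluded has class $C_1-C_2$,
up to a class from $W$.

In \cite[Section 3.7]{bsz25} this is done with a non-negative, strictly
plurisubharmonic function that vanishes on the Lagrangian sphere.
It is to be defined on the complement of the hypersurface
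\[
\big\{z_0w_0+z_0'(z_1w_1+\cdots+z_dw_d)=0\big\}
\subset\C P^1\times\C^d\times\C P^d
\,.
\]
However, the holomorphic disc given by $[z_0':z_0]=[\zeta:1]$,
$|\zeta|\leq1$, with $z_1=\cdots=z_d=0$ and $[w]=[1:0:\ldots:0]$,
lies in this complement and has its boundary on the sphere.
By the maximum principle the function would vanish on the disc,
which strict plurisubharmonicity forbids.

In \cite[Section 2]{ko26} the first factor is the union of a closed ball
and a disc bundle over $\C P^d$, and the energy estimate uses that $C_1$
and $C_2$ have equal area.
But $C_1$ is represented by a complex linear disc in the ball together
with a fibre of the disc bundle, and the linear disc alone has the area
of $C_2$. So $C_1-C_2$ has positive area,
and the estimate does not seem to exclude it.


\end{document}
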